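\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem}

\theoremstyle{change}
{\theorembodyfont{\rm}
 \newtheorem{defi}{Definition}[section]
 \newtheorem{rem}[defi]{Remark.}}
{\theorembodyfont{\it}
 \newtheorem{lem}[defi]{Lemma.}
 \newtheorem{prop}[defi]{Proposition.}
 \newtheorem{thm}[defi]{Theorem.}
 \newtheorem{cor}[defi]{Corollary.}}

\newenvironment{nrtxt}{\begin{trivlist}\refstepcounter{defi}\item\textbf{\thedefi.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item{\it Proof.}}{\mbox{~}\hfill$\square$\end{trivlist}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\diag}{{\mathrm{diag}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Min}{Min}
\newcommand{\dis}{\mathbin{\scriptstyle\triangle}}
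\let\phi=\varphi

\begin{document}

\title{Distant-isomorphisms of projective lines\\ beyond semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We attach to every ring $R$ an ideal $\rho(R)$ and show that a
distant-isomorphism between projective lines over arbitrary rings induces a
Jordan isomorphism modulo these ideals. If $\rho(R)=0$, then on each connected
component it is given by a Jordan isomorphism and projectivities. For countable
unit-regular algebras over infinite fields the condition $\rho(R)=0$ is also
necessary. Over any ring of stable rank $2$, distant-isomorphisms split along
the minimal semiprimitive prime ideals. The distant graph of a countable simple
unit-regular ring which is not artinian turns out to be the Rado graph.
\end{abstract}

\section{Introduction.}

\begin{nrtxt}
Two points of the projective line $\PP(R)$ over a ring $R$ are \emph{distant}
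if they are complementary submodules of $R^2$. A bijection $\PP(R)\to\PP(R')$
which preserves this relation in both directions is a
\emph{distant-isomorphism} (or $\dis$-isomorphism). The obvious examples are
composed of a mapping induced by a Jordan isomorphism $R\to R'$ and a
projectivity. Let us call them \emph{algebraic}. For which rings are there no
others?

Blunck and Havlicek \cite[Thm.~6.7]{BH} treated the case when $R$ and $R'$ are
semisimple. Their theorem has two parts: a $\dis$-isomorphism splits into
$\dis$-isomorphisms over the simple components, and it is algebraic if none of
these components is a field. This extends to a description over semilocal
rings; see \cite{BM} for applications to finite rings. The proof recovers the
adjacency relation of Grassmann spaces, as in \cite{BHcomp}, and then uses
Chow's theorem \cite{Chow}. Results in the same spirit for Hilbert spaces are
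due to Havlicek and \v{S}emrl \cite{HS} and to Plevnik and \v{S}emrl \cite{PS}.
In all these situations the rings involved have plenty of minimal one-sided
ideals modulo the radical.

In this article we extend both parts of the theorem, assuming neither chain
conditions nor the existence of minimal one-sided ideals in $R$, and assuming
nothing about $R'$. In Section~\ref{se:near} we recover from the distant graph
an ideal $S(R)$ on which a stable range condition holds. In
Section~\ref{se:visible} we use it to define the \emph{visible} ideals of $R$,
and we prove that they are respected by $\dis$-isomorphisms.
Section~\ref{se:prime} deals with prime rings that have a minimal right ideal
and are not fields. Let $\rho(R)$ be the intersection of all visible ideals
with a factor ring of this kind.

Our main result is Theorem~\ref{thm:main}: for arbitrary rings, every
$\dis$-isomorphism induces a Jordan isomorphism $R/\rho(R)\to R'/\rho(R')$, and
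for $\rho(R)=0$ it is algebraic on the connected component of $R(1,0)$. This
covers, for example, matrix rings of size at least two over Boolean rings or
over $C([0,1],{\mathbb C})$, and all regular right self-injective rings of
type~I without abelian direct factor. The splitting part of the theorem of
Blunck and Havlicek is shown to hold for \emph{all} rings of stable rank $2$
(Theorem~\ref{thm:split}).

The remaining sections show how far one can go. By Theorem~\ref{thm:rado},
many countable prime rings have the Rado graph as their distant graph, so that
this graph does not even determine the characteristic of the ring or the size
of a matrix ring. Theorem~\ref{thm:converse} says that $\rho(R)$ is the exact
obstruction for countable unit-regular algebras over infinite fields: all
$\dis$-automorphisms of $\PP(R)$ are algebraic if, and only if, $\rho(R)=0$.
A result on units in unit-regular rings, which is needed here, is proved in an
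Appendix. Remark~\ref{rem:open} states what we leave undecided.
\end{nrtxt}

\begin{nrtxt}
Rings are associative with $1$, and $R^*$ is the group of units of $R$. The
zero ring occurs only as a factor ring or as a corner $eRe$, where $e=e^2$.
\emph{Fields} may be non-commutative. Ideals are two-sided, simple modules are
right modules, and their annihilators are the primitive ideals. A ring is
\emph{semiprimitive} if its Jacobson radical $\rad R$ is zero, and an ideal $P$
is a \emph{semiprimitive prime} if $R/P$ is prime and semiprimitive. We use
freely that $1-ab\in R^*$ is equivalent to $1-ba\in R^*$. General references
are \cite{Lam} and, for (von Neumann) regular rings, \cite[Ch.~1--4]{Good}.
\end{nrtxt}

\section{Near points.}\label{se:near}

\begin{nrtxt}\label{:coord}
The points of $\PP(R)$ are the submodules $R(b,c)$ of the left module $R^2$
such that $(b,c)$ is a row of a matrix in $\GL_2(R)$. We write $p\dis q$ for
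distant points, call them \emph{neighbours} (in the distant graph), and let
$\dis(p)$ be the set of neighbours of $p$. Each $\gamma\in\GL_2(R)$ induces a
projectivity $\widetilde\gamma$. The projectivities act transitively on triples
of mutually distant points. For an ideal $J$, the canonical image of $p$ in
$\PP(R/J)$ is denoted by $p_J$.

The neighbours of $\infty:=R(1,0)$ are the points $R(x,1)$, $x\in R$, and
\begin{equation}\label{eq:dis}
 R(b,c)\dis R(x,1)\Leftrightarrow b-cx\in R^*.
\end{equation}
The neighbours of $R(a,1)$ are the points $R(1+ya,y)$, $y\in R$. Putting
$U_y:=\{x\in R\mid 1-xy\in R^*\}$, we have
\begin{equation}\label{eq:trace}
 R(1+ya,y)\dis R(x,1)\Leftrightarrow x\in a+U_y .
\end{equation}
A $\dis$-isomorphism $\phi$ with $\infty^\phi=\infty$ has an \emph{affine
part}, the bijection $f:R\to R'$ given by $R(x,1)^\phi=R'(x^f,1)$. If, in
addition, $0^f=0$ and $1^f=1$, then $\phi$ is called \emph{normalized}.
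\end{nrtxt}

\begin{nrtxt}
An element $b\in R$ is \emph{stable} if $b+L$ contains a unit for each right
ideal $L$ with $bR+L=R$. It suffices to test the right ideals $L=(1-bw)R$,
$w\in R$. Hence stable elements remain stable in factor rings. Such elements
are studied in \cite{APP} and \cite{KL}. As in \cite{BH}, the ring $R$ has
\emph{stable rank $2$} if all its elements are stable; algebraists call this
stable range one. We put
\[
 S(R):=\{a\in R\mid 1+ax \mbox{ is stable for all } x\in R\}.
\]
This is modelled on the largest ideal of stable range one; cf.\ \cite{APP} and
\cite{BP}.

Let ${\dis}^2(p)$ be the set of points that have a common neighbour with $p$.
We say that $q$ is \emph{near} $p$ if ${\dis}^2(p)\subseteq{\dis}^2(q)$. This
imitates the parallelism $\dis(p)\subseteq\dis(q)$ of \cite{BHrad}, which
describes $\rad R$. Part (a) of the next lemma is a special case of
\cite[Thm.~6.10]{KL}.
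\end{nrtxt}

\begin{lem}\label{lem:near}
Let $R$ be a ring and $a,r\in R$.
\begin{enumerate}\itemsep0pt
\item If $1-ar$ is stable, then so is $1-ra$.
\item $R(a,1)$ is near $R(0,1)$ if, and only if, $a\in S(R)$.
\item $S(R)$ is an ideal. It contains every idempotent $e$ such that $eRe$ has
stable rank $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $w\in R$ and $c:=1-(1-ra)w$. From $ac=a-(1-ar)aw$ we get
$(1-ar)R+acR=R$. So $1-a(r-ct)$ is a unit for some $t$, and then so is
$1-ra+cta$.

(b): The set ${\dis}^2(R(0,1))$ is the union of all $\dis(R(1,y))$. Hence it
suffices to show that $\dis(R(1,y))\subseteq{\dis}^2(R(a,1))$ precisely when
$b:=1-ay$ is stable. The projectivity given by $(u,v)\mapsto(u,v-uy)$ turns this
inclusion into $\dis(\infty)\subseteq{\dis}^2(R(a,b))$. The neighbour
$R(1+tz,t)$ of $R(z,1)$ is distant to $R(a,b)$ if, and only if,
$b-(a-bz)t\in R^*$. So the inclusion means that $b+(a-bz)R$ contains a unit for
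every $z$. This holds if $b$ is stable, since $bR+aR=R$. For the converse take
$z=wa$, so that $(a-bz)R\subseteq(1-bw)R$.

(c): Nearness is reflexive, transitive, and invariant under the projectivities
with affine parts $x\mapsto\pm x+a$. So $S(R)$ is an additive group by (b). It
is a right ideal by definition and a left ideal by (a). For the last assertion
it suffices, by (a), to show that $b:=1+exe$ is stable for all $x$. Put
$c:=ebe$. Given $w\in R$, choose $t\in eRe$ such that $c+(e-cwe)t$ is a unit of
$eRe$. The Peirce matrix of $b+(1-bw)t$ is triangular, with this unit and $1-e$
on the diagonal. Hence $b+(1-bw)t\in R^*$.
\end{proof}

\begin{nrtxt}
By a \emph{pair} $(R,I)$ we mean a ring $R$ with an ideal $I\subseteq S(R)$.
It carries the family of sets
\[
 \cU:=\{a+U_y\mid a\in R,\ y\in I\}.
\]
A \emph{$\cU$-isomorphism} $(R,I)\to(R',I')$ is a bijection $R\to R'$ which maps
$\cU$ onto the corresponding family $\cU'$. If $r\in a+U_y$, then
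$u:=1-(r-a)y$ is a unit and $a+U_y=r+U_{yu^{-1}}$. Thus the members of $\cU$
through $r$ are the sets $r+U_z$, $z\in I$.
\end{nrtxt}

\begin{cor}\label{cor:affine}
Let $\phi:\PP(R)\to\PP(R')$ be a normalized $\dis$-isomorphism. Its affine part
is a $\cU$-isomorphism $(R,S(R))\to(R',S(R'))$. If $R$ has stable rank $2$,
then so has $R'$.
\end{cor}

\begin{proof}
Apply $(u,v)\mapsto(v+ua,u)$ to $R(y,1)$ and $R(0,1)$. By
Lemma~\ref{lem:near}~(b), the point $R(1+ya,y)$ is near $\infty$ if, and only
if, $y\in S(R)$. So, by (\ref{eq:trace}), $\cU$ consists of the non-empty sets
$\{x\mid R(x,1)\dis q\}$ with $q$ near $\infty$. Also, $R$ has stable rank $2$
precisely when $1\in S(R)$, i.e., when $R(1,1)$ is near $R(0,1)$.
\end{proof}

\section{Visible ideals.}\label{se:visible}

\begin{nrtxt}
Let $(R,I)$ be a pair. For ideals $J$ and $M$ let
$(J:M):=\{x\mid xM\subseteq J\}$, and let $\widehat J$ be the intersection of
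all primitive ideals which contain $J$ but not $I$. Equivalently,
$x\in\widehat J$ if $xI$ is mapped into $\rad(R/J)$. Consider the smallest set
of ideals which is closed under the operations
\begin{equation}\label{eq:operations}
 (J_\lambda)\mapsto\bigcap J_\lambda,\qquad
 (J_\lambda)\mapsto\widehat{\textstyle\sum J_\lambda},\qquad
 J\mapsto(J:M).
\end{equation}
Here $(J_\lambda)$ is any family of members, possibly empty, and $M$ is an
\emph{arbitrary} ideal of $R$. The members of this set are called
\emph{visible}. The least one is $\widehat0$.

The intersections of primitive ideals not containing $I$ form a set which is
closed under (\ref{eq:operations}). Hence $\widehat J=J$ for all visible $J$.
In particular, a visible prime ideal is a semiprimitive prime which does not
contain $I$.
\end{nrtxt}

\begin{lem}\label{lem:star}
Let $Q$ be a semiprimitive prime with $I\not\subseteq Q$. There is a largest
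visible ideal $Q_*\subseteq Q$, and it is prime. In particular, if $Q$ is a
minimal semiprimitive prime, then $Q$ is visible.
\end{lem}

\begin{proof}
The existence of $Q_*$ follows from $\widehat Q=Q$. Let $MN\subseteq Q_*$ for
ideals $M,N$. The ideals $A:=(Q_*:N)$ and $B:=(Q_*:A)$ are visible, and
$M\subseteq A$. As $Q_*$ is semiprime, $AN\subseteq Q_*$ gives
$NA\subseteq Q_*$, i.e., $N\subseteq B$. Since $BA\subseteq Q$, one of $A,B$
lies in $Q$ and hence in $Q_*$.
\end{proof}

\begin{lem}\label{lem:identity}
Let $J$ be an ideal of a ring $R$, let $a\in R$, $y\in J$, and let $u,v$ be
elements of a right module with $uy=v\in(u-va)J$. Then $(1-ay)R+aL=R$ for
$L:=\{l\in J\mid ul=0\}$.
\end{lem}

\begin{proof}
Choose $t\in J$ with $(u-va)t=v$. Then $l:=y-(1-ya)t$ lies in $L$, and
$(1-ay)(1+at)+al=1$.
\end{proof}

\noindent
Suppose that $\widehat0=0$, so that $R$ is semiprimitive. We write $c\perp d$
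if $cRd=0$. This relation is symmetric, and $c\perp c$ only for $c=0$. The sets
$X^\perp$, $X\subseteq R$, are the \emph{annihilator ideals}, i.e., the ideals
$(0:M)$. The following lemma is our substitute for the characterization of
adjacency in \cite{BHcomp}.

\begin{lem}\label{lem:perp}
Let $(R,I)$ be a pair with $\widehat0=0$, and let $c,d\in R$.
\begin{enumerate}\itemsep0pt
\item If $c\perp d$, then $c+d\in U_y$ implies $c\in U_y$.
\item Otherwise there is a $y\in I\cap RcR\cap RdR$ with $c+d\in U_y$ and
$c\notin U_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The element $1-(c+d)y$ is the product of the commuting elements $1-cy$ and
$1-dy$.

(b): As $\widehat0=0$, some simple module $V$ is annihilated by none of $I$,
$c$, $d$. So it is not annihilated by $J:=I\cap RcR\cap RdR$, and $wJ=V$ for all
$w\in V\setminus\{0\}$. A group is not the union of two proper subgroups, so
there is a $v\in V$ with $vc\ne0\ne vd$. Put $u:=vc$ and $a:=c+d$, and choose
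$y_0\in J$ with $uy_0=v$. Since $u-va=-vd\ne0$, Lemma~\ref{lem:identity}
applies. The element $1-ay_0\in1+I$ is stable. Hence there is a $y\in y_0+L$
with $1-ay\in R^*$. But $v(1-cy)=0$.
\end{proof}

\begin{prop}\label{prop:visible}
Let $f:(R,I)\to(R',I')$ be a $\cU$-isomorphism. There is an order isomorphism
$J\mapsto J'$ between the sets of visible ideals such that
\begin{equation}\label{eq:corr}
 (x+J)^f=x^f+J'\quad\mbox{for all }x\in R.
\end{equation}
The induced mapping $(R/J,(I+J)/J)\to(R'/J',(I'+J')/J')$ is a
$\cU$-isomorphism. Moreover, $J$ is prime if, and only if, $J'$ is prime.
\end{prop}

\begin{proof}
Let us say that arbitrary ideals $J$ and $J'$ \emph{correspond} if
(\ref{eq:corr}) holds. Sums and intersections of corresponding ideals
correspond.

(i) \emph{For every ideal $J$ and $y\in I$, the image of $U_y$ in $R/J$ is
$U_{y+J}$.} Indeed, let $1-yx$ be a unit modulo $J$. From
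$J\subseteq(1-yx)J+yJ$ we get $(1-yx)R+yJ=R$. By stability, $x+j\in U_y$ for
some $j\in J$. The other inclusion is trivial. Consequently $f$ induces a
$\cU$-isomorphism modulo any two corresponding ideals.

(ii) Two elements $a,b$ lie in the same members of $\cU$ if, and only if,
$(a-b)I\subseteq\rad R$; for the ``only if'' part use the members $b+U_y$. So
the ideals $\widehat0$ of the two pairs correspond. By (i), if $J$ and $J'$
correspond, then so do $\widehat J$ and $\widehat{J'}$.

(iii) Suppose that $\widehat0=0$ in $R$, and hence in $R'$. \emph{We claim that
every annihilator ideal $A$ of $R$ corresponds to an annihilator ideal of
$R'$.}

By Lemma~\ref{lem:perp}, $x\perp y$ holds precisely when every member of $\cU$
through $r+x$ and $r+y$ contains $r$. So, for each $r\in R$, the bijection
$x\mapsto(r+x)^f-r^f$ preserves $\perp$ in both directions. It maps $A$ onto an
annihilator ideal $A_r$, and $A^\perp$ onto $A_r^\perp$. We have to show that
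$A_r$ does not depend on $r$. As $A_r=A_r^{\perp\perp}$, it suffices to prove
$A_s\cap A_r^\perp=0$ for all $r,s\in R$.

Let $x\in A_s\cap A_r^\perp$ and $d:=s^f-r^f$. Assume first that $x\perp d+x$
fails. Lemma~\ref{lem:perp}~(b), applied to $d+x$ and $-x$, gives a
$y\in I'\cap A_r^\perp$ with $d\in U_y$ and $d+x\notin U_y$. So $r^f+U_y$
contains $r^f+A_r$ and $s^f$, but not $s^f+x$. Its preimage is a set $r+U_z$
containing $r+A$ and $s$. Hence $Az\subseteq\rad R=0$. Therefore $r+U_z$ is a
union of cosets of $A$, and so it contains $s+A$. This contradicts
$s^f+x\in(s+A)^f$.

Thus $x\perp d+x$. This means that consecutive sides of the quadrangle $r^f$,
$r^f-x$, $s^f$, $s^f+x$ are related by $\perp$, where a side is the difference
of a vertex and its predecessor. The same holds for the sides $a_1,a_2,a_3,a_4$
of the preimage $r$, $r+a_1$, $s$, $s+a_3$. So $a_1+a_3=-(a_2+a_4)$ is related
to itself and vanishes. Now $a_1\in A^\perp$ and $a_3\in A$ yield $a_3=0$,
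whence $x=0$.

(iv) For visible $J$, the annihilator ideals of $R/J$ are the ideals $(J:M)/J$.
By (i)--(iii), the visible ideals which correspond to a visible ideal form a
set that is closed under (\ref{eq:operations}). So it comprises all visible
ideals, and the same applies to $f^{-1}$. Finally, a visible $J$ is prime if,
and only if, $R/J$ has exactly two annihilator ideals. This property is
preserved by (iii).
\end{proof}

\section{Prime rings.}\label{se:prime}

\begin{prop}\label{prop:prime}
Let $f:(R,I)\to(R',I')$ be a $\cU$-isomorphism with $0^f=0$ and $1^f=1$, where
$R$, $R'$ are prime and semiprimitive, and $I,I'\neq0$. If $R$ has a minimal
right ideal and is not a field, then $f$ is an isomorphism or an
anti-isomorphism of rings.
\end{prop}

\begin{proof}
(i) Consider the non-empty sets $R\setminus U$ with $U\in\cU$. We call such a
set a \emph{hyperplane} if it is disjoint from another one. Clearly, $f$ and
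$f^{-1}$ preserve hyperplanes.

Let $H=R\setminus(a+U_y)$ and $H_1=R\setminus(b+U_z)$ be non-empty and
disjoint. Then $y,z\ne0$. Choose $v_1$ in a simple module with $v_1z\ne0$, and
let $M$ be the annihilator of $v_1z$, a maximal right ideal. The set
$\{x\mid v_1z(x-b)=v_1\}$ is a coset of $M$ contained in $H_1$. Likewise, for
every $v$ in a simple module with $vy\ne0$, the set $H$ contains a coset of the
annihilator of $vy$. Cosets of distinct maximal right ideals always meet. So
$yM$ annihilates all simple modules, i.e., $yM=0$. Thus $yR$ is a minimal right
ideal. This argument applies to $R'$ as well.

(ii) Let $V=eR$ be a minimal right ideal, $e=e^2$. Then $K:=eRe$ is a field,
$V$ and $W:=Re$ are a left and a right vector space over $K$, and multiplication
is a non-degenerate pairing $V\times W\to K$. The ring $R$ acts faithfully and
densely on $V$ and on $W$. As $R$ is not a field, $\dim V,\dim W\ge2$. The
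generators of minimal right ideals are the products $wv$ of non-zero $w\in W$
and $v\in V$, and they lie in every non-zero ideal. We have
$R\setminus(a+U_{wv})=\{x\mid v(x-a)w=e\}$. Together with (i), this shows that
the hyperplanes are the cosets of the additive groups
\[
 N(v,w):=\{x\in R\mid vxw=0\},\qquad v\ne0\ne w.
\]
Such a group depends only on $(Kv,wK)$. By density, groups $N_1,N_2$ with
different $(Kv,wK)$ satisfy $N_1+N_2=R$. So two hyperplanes are cosets of the
same group precisely when they are equal or disjoint.

Since $R'$ has hyperplanes, it has a minimal right ideal by (i), and its
hyperplanes are described in the same way by some $K'$, $V'$, $W'$. We obtain a
bijection $N\mapsto N'$ between the two sets of groups with $(x+N)^f=x^f+N'$ for
all $x$. As there is more than one group $N'$, we have $\dim V',\dim W'\ge2$.

(iii) Let $N=N(v,w)$. Write $v=v_1+v_2$ with independent $v_1,v_2$, and put
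$N_i:=N(v_i,w)$. Then $N_1\cap N_2\subseteq N$, whence
$N_1'\cap N_2'\subseteq N'$. Given $x,y\in R$, choose $x_1\in N_1\cap(x+N)$ and
$x_2\in N_2\cap(y+N)$. The element $(x_1+x_2)^f-x_1^f-x_2^f$ lies in both $N_1'$
and $N_2'$. Hence $(x+y)^f-x^f-y^f\in N'$. The groups $N'$ have zero
intersection, so $f$ is additive.

(iv) We claim that distinct groups $N_i=N(v_i,w_i)$, $i=1,2$, satisfy
$Kv_1=Kv_2$ or $w_1K=w_2K$ if, and only if, $N_1\cap N_2$ lies in a third group
$N(v,w)$. In the two cases mentioned one can take $N(v_1,w_1+w_2)$ or
$N(v_1+v_2,w_1)$. Otherwise suppose that $N_1\cap N_2\subseteq N(v,w)$. Density
gives $v=\lambda_1v_1+\lambda_2v_2$. If $\lambda_i\ne0$, then, by density again,
each vector annihilating $w_i$ annihilates $w$, so that $wK=w_iK$. Hence just
one $\lambda_i$ is non-zero, and $N(v,w)=N_i$.

Thus $N\mapsto N'$ is an isomorphism between two grids. Their rows and columns
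are the maximal sets of mutually joined elements, and two of these sets are of
the same kind precisely when they are equal or disjoint. So the two kinds are
either preserved or interchanged. Replacing $R'$ by its opposite ring if
necessary, we get bijections $\sigma$ and $\tau$ from the sets of
one-dimensional subspaces $X\le V$ and $Y\le W$ onto those of $V'$ and $W'$ with
\[
 XxY=0\Leftrightarrow X^\sigma x^fY^\tau=0\quad\mbox{for all }x\in R.
\]
Put $0^\sigma:=0$. Comparing with the case $x=1$, we see that $(Xx)^\sigma$ and
$X^\sigma x^f$ annihilate the same vectors of $W'$. So they are equal, and
$X^\sigma(xy)^f=X^\sigma x^fy^f$ for all $x,y\in R$.

Fix $x\in R$ and $v'\in V'$. The additive mappings $F(y):=v'(xy)^f$ and
$G(y):=v'x^fy^f$ satisfy $K'F(y)=K'G(y)$. If $v'x^f=0$, both vanish. Otherwise
$G$ maps onto $V'$. For $G(y)\ne0$ write $F(y)=\lambda_yG(y)$. Whenever $G(y)$
and $G(z)$ are independent, $\lambda_y=\lambda_{y+z}=\lambda_z$. As
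$\dim V'\ge2$, all $\lambda_y$ equal $\lambda_1=1$. So $F=G$, and
$(xy)^f=x^fy^f$ because $V'$ is faithful.
\end{proof}

\section{Distant-isomorphisms.}

\begin{nrtxt}
From now on the visible ideals of a ring $R$ are those of the pair $(R,S(R))$.
Let $\Sigma(R)$ be the set of visible prime ideals $P$ such that $R/P$ has a
minimal right ideal and is not a field. We define the visible ideal
\[
 \rho(R):=\bigcap_{P\in\Sigma(R)}P,
\]
which is $R$ if $\Sigma(R)$ is empty.

Let $E(t):=\left(\begin{smallmatrix}t&1\\-1&0\end{smallmatrix}\right)$. The
neighbours of $R(1,0)\gamma$ are the points $R(1,0)E(t)\gamma$, $t\in R$. So the
connected component $\cC$ of $\infty$ consists of all points
$R(1,0)E(t_1)\cdots E(t_n)$, $n\ge0$. Let $\alpha:R\to R'$ be a \emph{Jordan
isomorphism}, i.e., an additive bijection with $1^\alpha=1$ and
$(aba)^\alpha=a^\alpha b^\alpha a^\alpha$. By \cite[Thm.~4.4~(b)]{BHjordan},
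\[
 \widetilde\alpha:\cC\to\cC':R(1,0)E(t_1)\cdots E(t_n)\mapsto
 R'(1,0)E(t_1^\alpha)\cdots E(t_n^\alpha)
\]
is well defined. It takes neighbours to neighbours, and its inverse is induced
by $\alpha^{-1}$. If $R$ has stable rank $2$, then any two points have a common
neighbour by (\ref{eq:dis}), so $\cC=\PP(R)$. In that case $\widetilde\alpha$
goes back to Bartolone \cite{Bart}.
\end{nrtxt}

\begin{thm}\label{thm:main}
Let $R$ and $R'$ be arbitrary rings, and let $\phi:\PP(R)\to\PP(R')$ be a
$\dis$-isomorphism. Choose $\gamma\in\GL_2(R')$ such that
$\phi\widetilde\gamma^{-1}$ is normalized, with affine part $\alpha$.
\begin{enumerate}\itemsep0pt
\item The mapping $\alpha$ induces a bijection $P\mapsto P'$ of $\Sigma(R)$ onto
$\Sigma(R')$, an isomorphism or anti-isomorphism $R/P\to R'/P'$ for each
$P\in\Sigma(R)$, and a Jordan isomorphism $R/\rho(R)\to R'/\rho(R')$.
\item If $\rho(R)=0$, then $\alpha:R\to R'$ is a Jordan isomorphism, and
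$\phi=\widetilde\alpha\widetilde\gamma$ on $\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
(a): By Corollary~\ref{cor:affine}, Proposition~\ref{prop:visible} applies to
$\alpha$. For $P\in\Sigma(R)$ the induced mapping $R/P\to R'/P'$ is an
isomorphism or anti-isomorphism by Proposition~\ref{prop:prime}. Hence
$P'\in\Sigma(R')$, and by symmetry all of $\Sigma(R')$ is obtained. So $\rho(R)$
corresponds to $\rho(R')$. The identities of a Jordan isomorphism hold modulo
each $P'$, hence modulo $\rho(R')$.

(b): Here $\rho(R')=0$ by (\ref{eq:corr}), and $\widehat0\subseteq\rho(R)=0$.
The automorphism $\psi:=\phi\widetilde\gamma^{-1}\widetilde\alpha^{-1}$ of the
graph $\cC$ fixes $\infty$ and all its neighbours. It suffices to show that this
property passes from a point $p$ to each $q\dis p$. Choose coordinates with
$p=\infty$ and $q=R(0,1)$, and let $R(1,y)^\psi=R(1,z)$. Then $U_y=U_z$. Since
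$x\in U_y$ is equivalent to $y\in U_x$, the elements $y$ and $z$ lie in the same
sets $U_x$. Lemma~\ref{lem:perp}~(b) gives $z\perp y-z$ and $y\perp y-z$. So
$y=z$.
\end{proof}

\noindent
Any connected component can be moved to $\cC$ by a projectivity, and distinct
components can be mapped independently of each other. So (b) determines all
$\dis$-isomorphisms when $\rho(R)=0$. Here is a criterion which does not mention
visible ideals. Call an idempotent $e$ \emph{thin} if $eRe$ has stable rank $2$
and all its prime semiprimitive factor rings are fields. This holds if $eRe$ is
an \emph{abelian} regular ring, i.e., a regular ring with only central
idempotents.

\begin{prop}\label{prop:thin}
Let $R$ be semiprimitive. Suppose that for each ideal $M\ne0$ there is a thin
idempotent $e$ with $MeR(1-e)\ne0$. Then $\rho(R)=0$.
\end{prop}

\begin{proof}
Otherwise there are a thin $e$ and a primitive ideal $P$ with
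$\rho(R)eR(1-e)\not\subseteq P$. Then $e,1-e\notin P$, so $R/P$ is not a field.
By Lemma~\ref{lem:near}~(c), $S(R)\not\subseteq P$, so that the visible prime
$P_*$ of Lemma~\ref{lem:star} exists. The corner $eRe/eP_*e$ of $R/P_*$ is prime
and semiprimitive, hence a field. So the image of $e$ generates a minimal right
ideal of $R/P_*$ and lies in each non-zero ideal of this ring. As $e\notin P$,
we get $P=P_*\in\Sigma(R)$. This contradicts $\rho(R)\not\subseteq P$.
\end{proof}

\begin{nrtxt}
In particular, Theorem~\ref{thm:main}~(b) applies to the following rings.

(a) Semiprimitive rings in which every non-zero ideal contains a non-central
thin idempotent. (In a semiprime ring, $eR(1-e)=0$ forces $e$ to be central.)
Among them are the regular right self-injective rings of type~I without abelian
direct factor \cite[Ch.~10]{Good}, and arbitrary direct products of endomorphism
rings of vector spaces of finite or infinite dimension $\ge2$. Finite products
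with finite dimensions give the second part of \cite[Thm.~6.7]{BH}.

(b) The rings $\End_A(F)$, where $F$ is a free module of any rank $\ge2$ over a
semiprimitive ring $A$ in which $1$ is thin. Here one uses the diagonal matrix
units. For $A$ one may take any abelian regular ring, or the ring of continuous
complex functions on a compact Hausdorff space of dimension $\le1$ (see
\cite{Vas} for its stable rank). If $A$ is an atomless Boolean ring or
$C([0,1],{\mathbb C})$, then $\End_A(F)$ has no minimal one-sided ideals at all.
\end{nrtxt}

\noindent
We turn to the first part of \cite[Thm.~6.7]{BH}. Let $\Min R$ be the set of
minimal semiprimitive primes of $R$. By Zorn's lemma, every primitive ideal
contains one of them. For semisimple $R$ the rings $R/P$, $P\in\Min R$, are the
simple components.

\begin{thm}\label{thm:split}
Let $R$ be a ring of stable rank $2$ and let $R'$ be any ring. For a bijection
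$\phi:\PP(R)\to\PP(R')$ the following are equivalent:
\begin{enumerate}\itemsep0pt
\item $\phi$ is a $\dis$-isomorphism.
\item There are a bijection $\sigma:\Min R\to\Min R'$ and $\dis$-isomorphisms
$\phi_P:\PP(R/P)\to\PP(R'/P^\sigma)$ such that
$(p^\phi)_{P^\sigma}=(p_P)^{\phi_P}$ for all $p\in\PP(R)$ and $P\in\Min R$.
\end{enumerate}
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (a): An element is a unit as soon as it is a unit modulo all
primitive ideals. So, by (\ref{eq:dis}), two points over any ring are distant
if, and only if, they are distant modulo all minimal semiprimitive primes.

(a) $\Rightarrow$ (b): By Corollary~\ref{cor:affine}, $R'$ has stable rank $2$.
By Lemma~\ref{lem:star}, $\Min R$ and $\Min R'$ are the sets of minimal visible
primes. Let $p$ be a point. Choosing coordinates such that $p=\infty$ and $\phi$
is normalized, we get from Proposition~\ref{prop:visible} a unique bijection
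$\sigma_p:\Min R\to\Min R'$ such that, with $P':=P^{\sigma_p}$,
\begin{equation}\label{eq:congruence}
 q_P=r_P\Leftrightarrow(q^\phi)_{P'}=(r^\phi)_{P'}
\end{equation}
holds for all $q,r\in\dis(p)$.

Let $p\dis q$. We may assume that $p=\infty$, $q=R(0,1)$, and that $\phi$ is
normalized with affine part $f$. Define $g$ by $R(1,y)^\phi=R'(1,y^g)$. Then
$(U_y)^f=U_{y^g}$ and $P^g=P^{\sigma_q}$. Since $R/P$ and $R'/P'$ are
semiprimitive, step (i) in the proof of Proposition~\ref{prop:visible} yields
\[
 y\in P\Leftrightarrow U_y+P=R\Leftrightarrow U_{y^g}+P'=R'
 \Leftrightarrow y^g\in P'.
\]
So $\sigma_q=\sigma_p$. Any two points have a common neighbour. Therefore
$\sigma:=\sigma_p$ is independent of $p$, and (\ref{eq:congruence}) holds for
all points $q,r$.

Every neighbour of $p_P$ is the image of a neighbour of $p$, as is clear for
$p=\infty$. Since $\PP(R/P)$ is connected, $p\mapsto p_P$ is surjective on
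points and on pairs of distant points. The same holds for $R'$. So, by
(\ref{eq:congruence}), $\phi$ induces a $\dis$-isomorphism $\phi_P$.
\end{proof}

\section{Rings with many units.}

\begin{nrtxt}
Following van der Kallen \cite{vdK}, we call $R$ \emph{$k$-fold stable} if for
any $k$ pairs $(b_i,c_i)$ with $b_iR+c_iR=R$ there is a $t\in R$ such that all
$b_i+c_it$ are units. If this holds for every $k$, we say that $R$ has
\emph{many units}. Then, by (\ref{eq:dis}), any finitely many points have a
common neighbour. The property passes to factor rings: if $bR+cR+J=R$, then
$(b+j)R+cR=R$ for some $j\in J$, because $b$ is stable.
\end{nrtxt}

\begin{lem}\label{lem:simult}
Let $R$ be $k$-fold stable, and let $L$ be a right ideal with $b_iR+c_iL=R$ for
$1\le i\le k$. Then there is an $l\in L$ such that all $b_i+c_il$ are units.
\end{lem}

\begin{proof}
Choose $l\in L$ such that as many of the $u_i:=b_i+c_il$ as possible are units,
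and suppose that $u_j\notin R^*$. There is an $l_1\in L$ with $u_jR+c_jl_1R=R$.
Apply the hypothesis to the pairs $(u_i,c_il_1)$ with $i=j$ or $u_i\in R^*$.
This gives an element $l+l_1t$ which contradicts the choice of $l$.
\end{proof}

\begin{thm}\label{thm:rado}
Let $R$ be a prime semiprimitive ring with many units and without minimal right
ideals. For any disjoint finite sets $T,T_1\subseteq\PP(R)$ there is a point
outside $T\cup T_1$ which is distant to all points of $T$ and to no point of
$T_1$. So, if $R$ is countable, its distant graph is the Rado graph.
\end{thm}

\begin{proof}
After adding to $T_1$ a common neighbour of $T\cup T_1$, we need not care
whether the new point lies in $T\cup T_1$. In suitable coordinates $T$ consists
of points $R(a_i,1)$, $1\le i\le k$, and $T_1$ of points $R(c_j,1)$,
$1\le j\le n$, with $c_j\ne0$. Put $a_0:=0$ and $d_{ij}:=c_j-a_i\ne0$.

We construct simple modules $V_j$ and elements $v_j\in V_j$ such that
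$(v_1d_{i1},\ldots,v_jd_{ij})$ generates $V_1\oplus\cdots\oplus V_j$ for
$0\le i\le k$. Let this be done up to $j-1$, and let $L$ be the common
annihilator of all $v_hd_{ih}$ with $h<j$. Then $R/L$ has finite length, whereas
$d_{ij}R$ has not. So we can pick non-zero elements $b_i\in d_{ij}L$. As $R$ is
prime and semiprimitive, some simple module $V_j$ is annihilated by no $b_i$.
Fix $w\in V_j\setminus\{0\}$ and choose $r_i,s_i\in R$ with $wr_ib_is_i=w$. There
is a $t$ such that all $1+b_is_i(t-r_i)$ are units. Then
\[
 wtb_is_i=w\big(1+(t-r_i)b_is_i\big)\ne0 .
\]
So $v_j:=wt$ satisfies $v_jd_{ij}L=V_j$ for all $i$, and this completes the step.

Put $v:=(v_1,\ldots,v_n)$ and $u:=(v_1c_1,\ldots,v_nc_n)$. Each of $u$ and
$u-va_i$ generates $V_1\oplus\cdots\oplus V_n$. By Lemma~\ref{lem:identity}, with
$J=R$, and Lemma~\ref{lem:simult} there is a $y$ with $uy=v$ such that all
$1-a_iy$ are units. Since $v_j(1-c_jy)=0$, the point $R(1,y)$ is as required.
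The property just proved characterizes the Rado graph among countable graphs
\cite{Cam}.
\end{proof}

\begin{nrtxt}
By Theorem~\ref{thm:units} in the Appendix, this applies to every countable
simple unit-regular ring which is not artinian. An example is the direct limit
of the rings of $2^n\times2^n$ matrices over a finite or countable field, under
the embeddings $x\mapsto\diag(x,x)$.

It also applies to the ring of $n\times n$ matrices over the ring of all
algebraic integers, for each $n\ge1$. Indeed, $\prod_i\det(b_i+c_it)$ is a
polynomial in the entries of $t$ which is non-zero modulo every maximal ideal.
Over the algebraic integers, a polynomial whose coefficients generate the unit
ideal takes a unit value \cite{Dade}.
\end{nrtxt}

\section{Unit-regular rings.}

\begin{nrtxt}\label{:similar}
A ring is \emph{unit-regular} if each element has the form $eu$ with an
idempotent $e$ and a unit $u$. Such a ring $R$ has stable rank $2$, and all its
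factor rings are semiprimitive. So sums of visible ideals are visible. By
Lemma~\ref{lem:star}, every visible ideal, in particular $0$, is an intersection
of visible primes. Let $\langle M\rangle$ be the least visible ideal containing
$M$.

Given points $p,q$, choose coordinates with $p=R(0,1)$ and $q=R(eu,1)$. The
principal ideals $A(p,q):=ReR$ and $B(p,q):=R(1-e)R$ satisfy, for every ideal $J$,
\[
 p_J=q_J\Leftrightarrow A(p,q)\subseteq J,\qquad
 p_J\dis q_J\Leftrightarrow B(p,q)\subseteq J.
\]
The \emph{type} of $(p,q)$ at a prime $P$ records whether $p_P$ and $q_P$ are
equal, distant, or neither. Finite sequences $(p_i)$ and $(p_i')$ of points are
called \emph{similar} if, for all $i,j$ and every visible prime $P$, the pairs
$(p_i,p_j)$ and $(p_i',p_j')$ have the same type at $P$, and $(p_i)_P=(p_i')_P$
in case $\rho(R)\subseteq P$. Then $p_i\mapsto p_i'$ is an isomorphism between
induced subgraphs of the distant graph.
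\end{nrtxt}

\begin{prop}\label{prop:extend}
Let $R$ be unit-regular with many units. If $(p_1,\ldots,p_n)$ and
$(p_1',\ldots,p_n')$ are similar, then for each point $x$ there is a point $x'$
such that $(p_1,\ldots,p_n,x)$ and $(p_1',\ldots,p_n',x')$ are similar.
\end{prop}

\begin{proof}
Write $\rho:=\rho(R)$. A point $z$ is a \emph{solution at} a visible prime $P$ if
$(z,p_i')$ and $(x,p_i)$ have the same type at $P$ for all $i$, and $z_P=x_P$ in
case $\rho\subseteq P$. It is a \emph{solution modulo} a visible ideal $J$ if it
is a solution at all visible primes containing $J$. With
$A_i:=\langle A(x,p_i)\rangle$ and $B_i:=\langle B(x,p_i)\rangle$ this means
\[
 A(z,x)\subseteq\rho+J,\quad
 \langle A(z,p_i')\rangle+J=A_i+J,\quad
 \langle B(z,p_i')\rangle+J=B_i+J .
\]
The ideals $A(\cdot,\cdot)$ and $B(\cdot,\cdot)$ are principal. So a solution
modulo the union of a chain of visible ideals is a solution modulo one of its
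members.

Assume that there is no solution modulo $0$. By Zorn's lemma, some visible
$J\ne R$ is maximal with respect to having no solution. We pass to $R/J$ and keep
our notation, the word ``visible'' now referring to the images of the visible
ideals which contain $J$. Thus there is a solution modulo every non-zero visible
ideal. We shall reach a contradiction by constructing one modulo $0$.

Let $M$ be minimal among the non-zero intersections of some of the ideals $R$,
$\rho$, $A_i$, $B_i$. Then $M$ is visible, and each of these ideals either
contains $M$ or meets it in $0$.

(i) Suppose that $M\cap C=0$, where $C=\rho$ or $C=A_i$. Put $y:=x$ or $y:=p_i'$,
respectively. By similarity, $y$ is a solution modulo $C$. Let $z$ be a solution
modulo $M$. Then $y$ and $z$ agree at all visible primes containing $C+M$, hence
modulo $C+M$. Taking a common neighbour of $y$ and $z$ as $\infty$, we find a
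point which agrees with $y$ modulo $C$ and with $z$ modulo $M$. Every prime
contains $C$ or $M$, so this point is a solution modulo $0$.

(ii) We may now suppose that $M$ lies in $\rho$ and in all $A_i$. Let
$D:=\{i\mid M\cap B_i=0\}$. If $Q$ is a visible prime with $M\not\subseteq Q$,
then $\rho\not\subseteq Q$, and the type of $(x,p_i)$ at $Q$ is ``distant'' for
$i\in D$ and ``neither'' for $i\notin D$.

Fix one such prime $P$. We claim that there is a solution at $P$. As
$\rho\not\subseteq P$, the ring $R/P$ is a field or has no minimal right ideal.
In the first case all indices are in $D$, and any common neighbour of the $p_i'$
will do. In the second case Theorem~\ref{thm:rado} applies, because by
similarity $(p_i')_P\ne(p_j')_P$ for $i\in D$, $j\notin D$. Take such a solution
as $R(0,1)$, and write $p_i'=R(b_i,c_i)$. For $i\in D$ the element $b_i$ is a
unit modulo $P$, so $b_iR+c_iP=R$. By Lemma~\ref{lem:simult} and (\ref{eq:dis}),
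there is even a solution $x_0$ at $P$ with $x_0\dis p_i'$ for all $i\in D$.

(iii) Choose coordinates with $x_0=R(0,1)$ and $p_j'=R(e_ju_j,1)$ for
$j\notin D$, where $e_j=e_j^2$ and $u_j\in R^*$. Then $e_j,1-e_j\notin P$. As $P$
is prime, some $h\in M\setminus\{0\}$ lies in all the ideals $Re_jR$ and
$R(1-e_j)R$. Put $H:=\langle RhR\rangle\subseteq M$. Since $h\in hRh$, there is a
finite set $F\subseteq H$ such that, for each $j\notin D$, the element $h$ lies
both in the right ideal generated by $F\cap Re_j$ and in the one generated by
$F\cap R(1-e_j)$. The left ideal generated by $F$ is $Re$ for an idempotent
$e\in H$.

Let $x'$ be any point containing the vector $(0,e)$, let $Q$ be a prime with
$h\notin Q$, and let $j\notin D$. There is a $w\in F\cap R(1-e_j)$ outside $Q$,
and $(0,w)$ lies in $x'\cap p_j'$. There is also a $w\in F\cap Re_j$ outside $Q$,
and modulo $Q$ the vector $(0,w)$ lies in $x'$ but not in $p_j'$. Thus the type
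of $(x',p_j')$ at $Q$ is ``neither''.

(iv) Let $z$ be a solution modulo $H$. Keep the basis vector $(0,1)$, and replace
the other one by a basis vector of a common neighbour of $x_0$ and $z$. Then
$z=R(y_0,1)$, and $p_i'=R(1,a_i)$ for $i\in D$. Put $y:=(1-e)y_0$ and
$L:=(1-e)H$.

Let $i\in D$. The points $z$ and $p_i'$ are distant modulo $B_i+H$, so $1-a_iy$
is a unit modulo this ideal. From $yH\subseteq L$ we get
$H\subseteq(1-a_iy)R+a_iL$, whence
\[
 (1-a_iy)R+a_iL+B_i=R.
\]
By stability, there is a $d_i\in1-a_iy+B_i$ with $d_iR+a_iL=R$.
Lemma~\ref{lem:simult} gives an $l\in L$ such that all $d_i-a_il$, $i\in D$, are
units. The point $x':=R(y+l,1)$ contains $(0,e)$, agrees with $z$ modulo $H$, and
is distant to $p_i'$ modulo $B_i$ for $i\in D$.

Let $Q$ be a visible prime. If $H\subseteq Q$, then $x'$ is a solution at $Q$
because $z$ is one. Otherwise $h\notin Q$, $M\not\subseteq Q$, and
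$B_i\subseteq Q$ for $i\in D$. Then $x'$ is a solution at $Q$ by (ii) and (iii).
So $x'$ is a solution modulo $0$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $R$ be a countable unit-regular algebra over an infinite field or, more
generally, a countable unit-regular ring none of whose corners has a finite
non-zero factor ring. Then $\rho(R)$ is the ideal generated by all elements
$(a+b)^f-a^f-b^f$, where $a,b\in R$ and $f$ is the affine part of a normalized
$\dis$-automorphism of $\PP(R)$. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item $\rho(R)=0$.
\item Every $\dis$-isomorphism from $\PP(R)$ onto the projective line over any
ring is algebraic.
\item Every $\dis$-automorphism of $\PP(R)$ is algebraic.
\end{enumerate}
\end{thm}

\begin{proof}
The given elements lie in $\rho(R)$ by Theorem~\ref{thm:main}~(a). Conversely,
let $r\in\rho(R)$. By Theorem~\ref{thm:units}, $R$ has many units. Choose $b$
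such that $b$, $1-b$, $1+b$ are units, and then $t$ such that $t$, $1+rt$,
$b+rt$, $1+b+rt$ are units. Identifying $a\in R$ with $R(a,1)$, consider
\[
 (\infty,0,1,b,1+b)\quad\mbox{and}\quad(\infty,0,1,b,1+b+rt).
\]
Both sequences consist of mutually distant points, and they agree modulo
$\rho(R)$. So they are similar. Since $\PP(R)$ is countable, the back-and-forth
method, based on Proposition~\ref{prop:extend}, yields a $\dis$-automorphism
taking the first sequence to the second. It is normalized, and
$(1+b)^f-1^f-b^f=rt$. This proves the first assertion.

Theorem~\ref{thm:main} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is
trivial. If $\widetilde\alpha\widetilde\gamma$ is normalized, then
$\gamma=\diag(u,u)$ for a unit $u$, and the affine part
$x\mapsto u^{-1}x^\alpha u$ is additive. So (c) $\Rightarrow$ (a) follows from
the first assertion.
\end{proof}

\begin{rem}
Condition (a) is weaker than the criterion of Proposition~\ref{prop:thin}. Let
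$A$ be the algebra of rational $2\times2$ matrices, and let $R$ be the tensor
product of $A$ and countably many copies of ${\mathbb Q}\times A$. A prime ideal
of $R$ selects one component of each copy, and its factor ring is the tensor
product of $A$ and these components. This ring is simple, so all primes are
minimal and hence visible. Those which select ${\mathbb Q}$ almost always belong
to $\Sigma(R)$ and have zero intersection. So $\rho(R)=0$. On the other hand,
every non-zero corner of $R$ contains a copy of $A$ as a unital subring, so that
no non-zero idempotent is thin.
\end{rem}

\begin{rem}\label{rem:open}
We do not claim that $\rho(R)=0$ is necessary for arbitrary rings. Already the
field with two elements satisfies (b) but not (a), so the hypothesis on corners
cannot simply be deleted. Also, the passage from Proposition~\ref{prop:extend} to
automorphisms uses countability. In particular, we do not decide whether all
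$\dis$-automorphisms are algebraic over the coordinate rings of von Neumann's
continuous geometries.
\end{rem}

\section{Appendix.}

\begin{nrtxt}
For earlier work on non-commutative rings with many units see Goodearl and Menal
\cite{GM}. We use the following facts on a unit-regular ring $R$ from
\cite[Ch.~1--4]{Good}, where $X\lesssim Y$ means that $X$ embeds in $Y$. Corners
and factor rings are unit-regular, and idempotents lift modulo ideals. Finitely
generated submodules of projective modules are direct summands. Finitely
generated projective modules satisfy refinement and cancellation. Each element,
viewed as an endomorphism of $R_R$, has isomorphic kernel and cokernel. If $eRe$
is not abelian, then $X\oplus X\lesssim eR$ for some principal right ideal
$X\ne0$. In this section homomorphisms of right modules are written on the left.
\end{nrtxt}

\begin{thm}\label{thm:units}
A unit-regular ring none of whose corners has a finite non-zero factor ring has
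many units. This applies to unit-regular algebras over infinite fields and to
simple unit-regular rings which are not artinian.
\end{thm}

\begin{proof}
The class of rings in the first sentence is closed under corners and factor
rings. It contains those in the second sentence, since a non-zero corner of a
simple non-artinian ring is simple and non-artinian. Its members are $1$-fold
stable. Suppose that all of them are $k$-fold stable for some $k\ge1$.

Let $b_iR+c_iR=R$ for $0\le i\le k$, and call $t$ a \emph{solution} if all
$b_i+c_it$ are units. Assume that there is none. By Zorn's lemma we may pass to a
factor ring and suppose that there is a solution modulo every non-zero ideal.
Then $R$ is directly indecomposable. If $R$ were abelian, it would be an infinite
field, in which each pair excludes at most one $t$. This shows already that the
abelian rings of our class are $(k+1)$-fold stable.

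In general $c_1\ne0$, since otherwise $b_1$ is a unit and only $k$ conditions
remain. So there is an idempotent $e\ne0$ such that
\begin{equation}\label{eq:cases}
 eRe\mbox{ is abelian}\quad\mbox{or}\quad eR\oplus eR\lesssim c_1R .
\end{equation}
Let $t$ be a solution modulo $J:=ReR$, and put $u_i:=b_i+c_it$. Then
$u_iR+c_iJ=R$. By Lemma~\ref{lem:simult}, we may change $t$ modulo $J$ so that
$u_1,\ldots,u_k$ are units. From $u_0R+J=R$ we get
$\ker u_0\cong R/u_0R\lesssim(eR)^m$ for some $m$. Among all $t$ with
$u_1,\ldots,u_k\in R^*$ choose one for which $\ker u_0\lesssim(eR)^m$ holds with
the least possible $m$. Then $m>0$, and $\ker u_0=G\oplus X$ with $G\lesssim eR$
and $X\lesssim(eR)^{m-1}$. The ring $T:=\End(G)$ is isomorphic to a corner of
$eRe$.

Let $\pi:R\to G$ be an epimorphism with $\pi u_0=0$. Then $\mu:=\pi c_0$ is onto.
We look for homomorphisms $w:G\to R$, $v:R\to G$, and an $s\in T$ with
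\begin{equation}\label{eq:corner}
 \mu w=1,\quad v|_G=1,\quad s\in T^*,\quad
 1+vu_i^{-1}c_iws\in T^*\quad(1\le i\le k).
\end{equation}
Given these, replace $t$ by $t+wsv$. The elements $u_i+c_iwsv$, $i\ge1$, are
again units. Applying $\pi$, we see that the kernel of $u_0+c_0wsv$ is
$\ker u_0\cap\ker v\cong X$. This contradicts the minimality of $m$.

It remains to solve (\ref{eq:corner}). Let $w_1$ be a right inverse of $\mu$, and
let $v_0:R\to G$ be a projection. In the first case of (\ref{eq:cases}) we take
$w=w_1$ and $v=v_0$. Then $s$ exists, because the abelian ring $T$ is
$(k+1)$-fold stable.

In the second case put $a:=u_1^{-1}c_1$, and let $Z$ be the image of $aR$ in
$R/G$. Then $G\oplus G\lesssim aR\lesssim Z\oplus G$, whence $G\lesssim Z$. So
there is a $\lambda:R\to G$ with $\lambda G=0$ such that $\nu:=\lambda a$ is onto.
Let $w_2$ be a right inverse of $\nu$. For $r\in T$ the mapping
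$w:=w_1+(1-w_1\mu)w_2r$ satisfies
\[
 \mu w=1,\qquad \nu w=\nu w_1+(1-\nu w_1\mu w_2)r .
\]
As $T$ has stable rank $2$, we can choose $r$ such that $\nu w\in T^*$. Now
$v:=v_0-v_0aw(\nu w)^{-1}\lambda$ satisfies $v|_G=1$ and $vaw=0$. Thus the
condition for $i=1$ in (\ref{eq:corner}) holds for every $s$. The remaining $k$
conditions on $s$ can be met, since $T$ is $k$-fold stable.
\end{proof}

\end{document}
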